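\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{A short proof of the $\GUE\times\GUE$ limit law\\ at hard shocks in ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two rarefaction fans of the asymmetric simple exclusion process (ASEP) meet, the density
jumps from zero to one. Nejjar proved that a tagged particle at this hard shock has an
$F_{\GUE}\times F_{\GUE}$ limit law. We give a short proof. By detailed balance, the particle count
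of the shock process equals the minimum of the counts of two ASEPs with step initial data, up to an
error which is tight uniformly in all parameters. This replaces the mixing time estimates, the
correlation inequality and the separate lower bound of the original proof. It also removes the
restriction $\nu<3/7$ on the particle label $t^{\nu}$.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process (ASEP) on $\Z$, particles jump one step to the right at
rate $p\in(1/2,1]$ and one step to the left at rate $q=1-p$, and jumps onto occupied sites are
suppressed. The case $p=1$ is called TASEP. For step initial data, particles inside the rarefaction
fan fluctuate according to the Tracy--Widom distribution $F_{\GUE}$. This is due to Johansson
\cite{Jo} for TASEP and to Tracy and Widom \cite{TW} for ASEP. At a shock created by deterministic
initial data, two characteristics meet, and one expects a product of two such laws. Ferrari and
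Nejjar \cite{FN} proved this for TASEP by means of last passage percolation. The first result of
this type for $p<1$ was obtained by Nejjar \cite{N}, and it is the subject of this paper.

For an integer $L\geq 0$, consider the initial data
\begin{equation}\label{IC}
x_{n}(0)=\begin{cases}-n-L & \text{for } n\geq 1,\\ -n & \text{for } -L\leq n\leq 0,\end{cases}
\end{equation}
and write $x_n(\ell)$ for the position of particle $n$ at time $\ell$. Each of the two blocks in
\eqref{IC} opens a rarefaction fan. The fans reach the origin at about time $L/(p-q)$ and create a
\emph{hard shock} there, a jump of the density from $0$ to $1$. The following is the main theorem of
\cite{N}. Particle labels are rounded down.

\begin{tthm}[Theorem 1 in \cite{N}]\label{thm1}
For $M\in\Z_{\geq1}$, let $C=2\sqrt{M/(p-q)}$ and $L=\lfloor (p-q)(t-Ct^{1/2})\rfloor$. Then, for
$\lambda,\xi\in\R$ and $s\in\R\setminus\{0\}$,
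\begin{align}
&\lim_{M\to\infty}\lim_{t\to\infty}\Pb\left(x_{M+\lambda M^{1/3}}(t)\geq-\xi M^{1/3}\right)
=F_{\GUE}(-\lambda)F_{\GUE}(\xi-\lambda),\label{1a}\\
&\lim_{M\to\infty}\lim_{t\to\infty}
\Pb\left(x_{M+\lambda M^{1/3}}(t)\geq-s\sqrt{p-q}\,t^{1/2}M^{-1/6}\right)
=F_{\GUE}(s-\lambda)\one_{\{s>0\}}.\label{1b}
\end{align}
\end{tthm}

We obtain it from a statement in which $M$ and $t$ grow together.

\begin{tthm}\label{thm2}
Let $L=\lfloor t-2\sqrt{Mt}\rfloor$, $\lambda,\xi\in\R$ and $s\in\R\setminus\{0\}$. Along any
sequence of pairs $(M,t)$ of positive reals with $M\to\infty$ and $M/t\to0$,
\begin{align}
&\Pb\left(x_{M+\lambda M^{1/3}}(t/(p-q))\geq-\xi M^{1/3}\right)
\to F_{\GUE}(-\lambda)F_{\GUE}(\xi-\lambda),\label{2a}\\
&\Pb\left(x_{M+\lambda M^{1/3}}(t/(p-q))\geq-s\,t^{1/2}M^{-1/6}\right)
\to F_{\GUE}(s-\lambda)\one_{\{s>0\}}.\label{2b}
\end{align}
\end{tthm}

The case $M=t^{\nu}$ with $0<\nu<3/7$ is Theorem 2 of \cite{N}, where the bound $3/7$ is suspected
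to be technical. Theorem \ref{thm2} covers all $\nu\in(0,1)$.

\subsection{Graphical construction and notation}\label{notation}

\emph{From now on we run time faster by the factor $1/(p-q)$}, so that a free particle has speed
one. We set $r=q/p\in[0,1)$, with the convention $0^0=1$. Each bond $\{i,i+1\}$ carries two Poisson
clocks, of rates $p/(p-q)$ and $q/(p-q)$, and all clocks are independent. The first clock turns $10$
into $01$ on its bond, and the second turns $01$ into $10$. All ASEPs below use the same clocks (the
basic coupling, see \cite{Li}). This coupling preserves the sitewise order of two configurations,
as well as the number of sites at which two ordered configurations differ.

Let $\eta_\ell$ be the ASEP started from \eqref{IC}. As in \cite{N}, we place it between two ASEPs
with step initial data:
\[
\eta^A_0=\one_{\Z_{\leq -L-1}},\qquad \eta^B_0=\one_{\Z_{\leq L}},\qquad
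\eta^A_\ell\leq\eta_\ell\leq\eta^B_\ell .
\]
For $y\in\Z$ and a configuration $\sigma$, write $N_y(\sigma)=\sum_{i\geq y}\sigma(i)$. The
particles that have arrived from the left and the holes that have arrived from the right are counted
by
\[
A_y(\ell)=N_y(\eta^A_\ell),\qquad H_y(\ell)=\sum_{i<y}\bigl(1-\eta^B_\ell(i)\bigr).
\]
Finally, $Q(z,\ell)$ denotes the number of particles in $\Z_{\geq z}$ at time $\ell$ in the ASEP
started from $\one_{\Z_{<0}}$. The process $i\mapsto1-\eta^B_\ell(-i)$ is the ASEP started from
$\eta^A_0$ and driven by the clocks reflected at the origin. Hence
\begin{equation}\label{mirror}
\text{$H_y(\ell)$ equals $A_{1-y}(\ell)$ computed from the reflected clocks,}
\end{equation}
and in particular
\begin{equation}\label{laws}
A_y(\ell)\overset{d}{=}Q(L+y,\ell),\qquad H_y(\ell)\overset{d}{=}Q(L+1-y,\ell).
\end{equation}

\subsection{Method of proof and comparison with earlier work}

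In TASEP, $x_n\geq y$ holds exactly when $\min\{A_y,H_y-y\}\geq n$. This is a case of
Sepp\"al\"ainen's variational coupling \cite{Sep}. For $p<1$ the condition is only necessary. In
\cite{N} it therefore provides only the upper bound in \eqref{1a}. The lower bound is proved there
by restarting the process twice from auxiliary configurations, waiting for these to mix (using the
hitting time estimates of \cite{BBHM}), and applying Harris's correlation inequality. A further
argument, which follows the particles one at a time, gives \eqref{1b}. These steps are also the
source of the restriction $\nu<3/7$.

We replace all of them by Proposition \ref{minprop}: \emph{the TASEP formula holds for ASEP up to a
tight error}. To see why, read $\eta$ only at the sites where $\eta^A$ and $\eta^B$ differ. The
resulting word of zeros and ones has a reversible measure, and it starts in the most likely state of
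that measure. So it is close to this state at all times, and there is no need to wait for it to mix.

The stationarity of such a word is not new. It goes back to the couplings of Ferrari, Kipnis and
Saada \cite{FKS}, and Lemma \ref{marks} is a finite version of a proposition of Bal\'azs and
Sepp\"al\"ainen \cite[Section 3]{BS}. Related control of how particles of different classes overtake
each other is used in \cite{QS,ACH} to compare ASEPs with different initial data. That the shock
should look like a blocking measure centered at a difference of hole and particle counts is the
guiding heuristic of \cite{N2}, whose proofs again use mixing times. Our contribution is to turn the
stationarity into a formula for the particle count at the shock, and to base the whole proof on it.

It then remains to see that $A_y$ and $H_y$ are asymptotically independent. Here we keep the idea of
\cite{FN,N}, which is slow decorrelation \cite{Fer,CFP} followed by localization. By the symmetry
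\eqref{mirror}, one lemma about $A_y$ is enough. Beyond the basic coupling, the only results on ASEP
that we quote concern the one-point law of $Q$, and \cite{N} relies on them too. No result of
\cite{N} or \cite{N2} is used.

\subsection{Outline}

Section \ref{stepsec} deals with step initial data. Section \ref{minsec} proves the minimum formula
and Section \ref{indsec} the asymptotic independence. They are combined in Section \ref{proofsec},
which gives Theorem \ref{thm2}, and Theorem \ref{thm1} with the inner limits read as either
$\limsup$ or $\liminf$. This is the sense in which the two bounds of \cite{N} establish \eqref{1a}.
Section \ref{innersec} is a complement, showing that the inner limits exist and identifying them.

\section{One-point limits for step initial data}\label{stepsec}

We first state the three results that we quote. For integers $n\geq1$ and $z\geq0$, let
$\Lambda_{n,z}$ be the largest point of the Laguerre unitary ensemble, whose density on $\R_+^n$ is
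proportional to $\prod_{i<j}(l_i-l_j)^2\prod_i l_i^{z}e^{-l_i}$.

\begin{itemize}
\item[(a)] (Borodin--Olshanski \cite[Theorem in Section 1, and Theorem 3.7]{BO}.) Let $p<1$,
$z\geq0$ and $t>0$. There is a random set $Z\subseteq\Z_{\geq0}$, the discrete Laguerre ensemble,
such that for all $\zeta>0$ and $n\geq1$,\footnote{In the introduction of the arXiv version of
\cite{BO} the first product starts at $i=1$. The case $t=0$ shows that it should start at $i=0$. The
difference amounts to replacing $Q$ by $Q+1$, which does not affect Proposition \ref{stepprop}.}
\begin{equation}\label{BOid}
\E\prod_{i\geq0}\frac{1}{1+\zeta r^{Q(z,t)+i}}=\E\prod_{i\in Z}\frac{1}{1+\zeta r^{i}},
\qquad \Pb(\min Z\geq n)=\Pb(\Lambda_{n,z}\leq t).
\end{equation}
For $p=1$ one has directly $\Pb(Q(z,t)\geq n)=\Pb(\Lambda_{n,z}\leq t)$, by
\cite[Proposition 1.4]{Jo}.

\item[(b)] (Ram\'irez--Rider--Vir\'ag \cite[Theorem 1.4]{RRV}, with $\beta=2$.) Let
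$\mu(n)=(\sqrt n+\sqrt{n+z})^2$. If $n\to\infty$ and $z\geq0$ varies arbitrarily, then
\[
(n(n+z))^{1/6}\mu(n)^{-2/3}\bigl(\Lambda_{n,z}-\mu(n)\bigr)\Rightarrow F_{\GUE}.
\]

\item[(c)] (Tracy--Widom \cite[Theorem 2]{TW} and \cite[Proposition 11.1]{BO}; for $p=1$ see
\cite{GW,Bar}.) If $t\to\infty$ and $(t-z)/\sqrt t\to c\in\R$, then $Q(z,t)$ converges in law to a
$\Z_{\geq0}$-valued random variable $Q_c$, and $\Pb(Q_c\geq1)\to0$ as $c\to-\infty$.
\end{itemize}

Since $Q(z,t)$ is nonincreasing in $z$, (c) implies
\begin{equation}\label{front}
\Pb(Q(z,t)\geq1)\to0\qquad\text{if } t\to\infty \text{ and } (z-t)/\sqrt t\to+\infty .
\end{equation}
Before Section \ref{innersec}, this is all we use of (c).

We need the Tracy--Widom limit close to the edge of the fan. It follows from (a) and (b) by the
method of \cite[Theorem 11.3]{BO}, as remarked in \cite[Section 7]{N}. We give the details.

\begin{prop}\label{stepprop}
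Suppose that $z<t$, $z/t\to1$ and $m=m(z,t):=(t-z)^2/(4t)\to\infty$. Then
\[
\frac{m-Q(z,t)}{m^{1/3}}\Rightarrow F_{\GUE}.
\]
\end{prop}

\begin{proof}
Note that $m/t\to0$. Let $a_s=m-sm^{1/3}$ and $n=\lceil a_s\rceil$. We have $\mu(m)=t$, and
$\mu'(u)=\mu(u)/\sqrt{u(u+z)}\sim\sqrt{t/m}$ for $u\sim m$. Hence
$t-\mu(n)=(s+o(1))t^{1/2}m^{-1/6}$, while the prefactor in (b) is asymptotic to $t^{-1/2}m^{1/6}$.
So $\Pb(\Lambda_{n,z}\leq t)\to F_{\GUE}(s)$. This settles the case $p=1$. For $p<1$ it gives
$\Pb(\min Z\geq a_s)\to F_{\GUE}(s)$.

Let $g:\R\to[0,1]$ be increasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$. For any
sequence of random variables $V$ and any $\varepsilon>0$,
\[
\Pb(V\geq a_{s-\varepsilon})-o(1)\leq\E g(V-a_s)\leq\Pb(V\geq a_{s+\varepsilon})+o(1).
\]
As $F_{\GUE}$ is continuous, $\Pb(V\geq a_s)\to F_{\GUE}(s)$ for all $s$ if and only if
$\E g(V-a_s)\to F_{\GUE}(s)$ for all $s$. Two such functions are
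$\varphi(v)=\prod_{i\geq0}(1+r^{v+i})^{-1}$ and $\psi(v)=(1+r^v)^{-1}$. Taking $\zeta=r^{-a_s}$ in
\eqref{BOid} gives
\[
\E\varphi(\min Z-a_s)\leq\E\varphi(Q(z,t)-a_s)\leq\E\psi(\min Z-a_s).
\]
The outer terms tend to $F_{\GUE}(s)$. So does the middle one, and the claim follows.
\end{proof}

When applying Proposition \ref{stepprop} we compute $m$ from the identity
\begin{equation}\label{mformula}
m\bigl(\theta(t-2\sqrt{Mt})+h,\;\theta t\bigr)=\theta M-h\sqrt{M/t}+\frac{h^2}{4\theta t},
\qquad \theta>0,\ h\in\R .
\end{equation}

\section{A minimum formula from a reversible measure}\label{minsec}

At each time $\ell$, the configurations $\eta^A_\ell$ and $\eta^B_\ell$ differ at exactly $2L+1$
sites $d_{-L}(\ell)<\dots<d_L(\ell)$. We call these the second class particles. Their \emph{marks}
are
\[
w_i(\ell)=\eta_\ell(d_i(\ell)),\qquad -L\leq i\leq L .
\]
The word $w(\ell)$ lies in the set $W_L$ of elements of $\{0,1\}^{\{-L,\dots,L\}}$ with $L+1$ ones.
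It starts from $w^*=\one_{\{i\geq0\}}$. For $w\in W_L$ let
\[
\inv(w)=\#\{(i,k):i<k,\ w_i=1,\ w_k=0\},
\]
so that $\inv(w^*)=0$. Let $\pi_L$ be the probability measure on $W_L$ proportional to
$r^{\inv(w)}$.

\begin{lem}[cf.\ \cite{FKS,BS}]\label{marks}
Suppose that the initial marks, instead of being $w^*$, are drawn from $\pi_L$ independently of the
clocks. Then for each $\ell$ the marks at time $\ell$ have law $\pi_L$ and are independent of
$(\eta^A,\eta^B)$.
\end{lem}

\begin{proof}
A ring on a bond between two second class particles leaves $(\eta^A,\eta^B)$ unchanged. It turns the
marks $10$ into $01$, or $01$ into $10$, according to the type of the clock. Any other bond has a
site which is occupied in all three processes or empty in all three. A ring there either does
nothing or exchanges the contents of the two sites in all three processes, and $(\eta^A,\eta^B)$
determines which. In both cases the word is unchanged.

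The joint process therefore has the same rates as the following one. First run $(\eta^A,\eta^B)$.
Given its path, use new clocks to change $(w_i,w_{i+1})$ from $10$ to $01$ at rate $p/(p-q)$, and
back at rate $q/(p-q)$, during the times when $d_{i+1}=d_i+1$. The change $10\to01$ lowers $\inv$ by
one, and $rp=q$. So for each $i$ separately these moves are in detailed balance with $\pi_L$. Given
the path, the word is thus a finite Markov chain with piecewise constant generators, each of which
preserves $\pi_L$.
\end{proof}

We return to the initial data \eqref{IC}. Write $S_j(w)=\sum_{i<j}w_i$.

\begin{prop}\label{minprop}
Fix $L\geq0$, $y\in\Z$ and a time $\ell\geq0$, which we omit from the notation. Set
\begin{equation}\label{Jdef}
J_y=A_y-S_j(w),\qquad\text{where } j=y+A_y-H_y .
\end{equation}
Then $\{x_n\geq y\}=\{J_y\geq n\}$ for every label $n$, and
\begin{equation}\label{minformula}
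0\leq\min\{A_y,\,H_y-y\}-J_y\leq\sqrt{\inv(w)} .
\end{equation}
Moreover, with $c_r=\prod_{i\geq1}(1-r^{i/2})^{-1}<\infty$,
\begin{equation}\label{tail}
\Pb(\inv(w)\geq K)\leq c_r\,r^{K/2}\qquad\text{for all } K\geq1 .
\end{equation}
\end{prop}

\begin{proof}
We have $N_y(\eta^B)=L+1-y+H_y$: this holds at time $0$, and a jump across the bond $\{y-1,y\}$
changes both sides by the same amount. Hence $\Z_{\geq y}$ contains $N_y(\eta^B)-A_y=L+1-j$ second
class particles, namely $d_j,\dots,d_L$. It follows that
\[
N_y(\eta)=A_y+\sum_{i\geq j}w_i=L+1+J_y .
\]
Particle $n$ is the $(L+1+n)$-th from the right, so $x_n\geq y$ if and only if $J_y\geq n$.

The word $w$ has $S_j$ ones at indices $i<j$, and $(L+1-j)-(L+1-S_j)=S_j-j$ zeros at indices
$i\geq j$. Each such one forms an inversion with each such zero, so
\begin{equation}\label{rectangle}
S_j\,(S_j-j)\leq\inv(w).
\end{equation}
The middle term of \eqref{minformula} equals $\min\{S_j,S_j-j\}$, which proves \eqref{minformula}.

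In the setting of Lemma \ref{marks}, the initial word equals $w^*$ with probability $\pi_L(w^*)$,
and conditioning on this event gives our process. Therefore
\[
\Pb(w(\ell)=v)\leq\frac{\pi_L(v)}{\pi_L(w^*)}=r^{\inv(v)},\qquad v\in W_L .
\]
A word $v\in W_L$ is determined by listing, for each of its ones, the number of zeros to the right
of it. This list is a partition of the integer $\inv(v)$. Euler's generating function for partitions
gives $\sum_{v}r^{\inv(v)/2}\leq c_r$, and so
$\sum_{v:\,\inv(v)\geq K}r^{\inv(v)}\leq c_r r^{K/2}$.
\end{proof}

\section{Decoupling of the two fans}\label{indsec}

Call a sequence of events $E$ \emph{left-determined} if there are events $E^-$, depending only on
the clocks of the bonds inside $\Z_{\leq0}$, such that $\Pb(E\triangle E^-)\to0$. The reflection at
the origin maps these bonds to a disjoint set of bonds. So, by \eqref{mirror}, if
$\{A_y(t)\geq a\}$ and $\{A_{1-y}(t)\geq a'\}$ are both left-determined, then
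\begin{equation}\label{factor}
\Pb(A_y(t)\geq a,\ H_y(t)\geq a')-\Pb(A_y(t)\geq a)\,\Pb(H_y(t)\geq a')\to0 .
\end{equation}
The next lemma discards a final stretch of time of length $u$, before which $\eta^A$ has not reached
the origin.

\begin{lem}\label{leftlem}
Let $t\to\infty$, and let $L,y,v\in\Z$, $a,b\in\R$ and $0<u=o(t)$ vary with $t$. Assume that
\begin{itemize}
\item[(i)] $(L-(t-u))/\sqrt t\to+\infty$,
\item[(ii)] $\Pb(Q(v,u)>b)\to0$,
\item[(iii)] $\Pb(Q(L+y-v,t-u)\geq a-b)-\Pb(Q(L+y,t)\geq a)\to0$.
\end{itemize}
Then $E=\{A_y(t)\geq a\}$ is left-determined.
\end{lem}

\begin{proof}
At time $t-u$, start an ASEP $\sigma$ from $\one_{\Z_{<y-v}}$, and an ASEP $\sigma'$ from the
sitewise maximum of $\one_{\Z_{<y-v}}$ and $\eta^A_{t-u}$. Then $\sigma'\geq\eta^A$, and $\sigma'$
consists of $\sigma$ and exactly $A_{y-v}(t-u)$ further particles. Hence
\[
A_y(t)\leq A_{y-v}(t-u)+N_y(\sigma_t),\qquad N_y(\sigma_t)\overset{d}{=}Q(v,u).
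\]
Let $E'=\{A_{y-v}(t-u)\geq a-b\}$. We get $\Pb(E\setminus E')\to0$ from (ii), and
$\Pb(E')-\Pb(E)\to0$ from (iii). Thus $\Pb(E\triangle E')\to0$.

Define $E^-$ like $E'$, but with all clocks switched off except those of the bonds inside
$\Z_{\leq0}$. The two events can differ only if the time $\tau$ at which the rightmost particle of
$\eta^A$ first reaches $0$ is at most $t-u$. This particle is never blocked when it jumps to the
right. After $\tau$ it therefore dominates a free random walk started at $0$, and such a walk stays
in $\Z_{\geq0}$ forever with probability $1-r$. By the strong Markov property, (i) and
\eqref{front},
\[
(1-r)\,\Pb(\tau\leq t-u)\leq\Pb(A_0(t-u)\geq1)=\Pb(Q(L,t-u)\geq1)\to0. \qedhere
\]
\end{proof}

\begin{prop}\label{indprop}
Let $M\to\infty$, $M/t\to0$, $L=\lfloor t-2\sqrt{Mt}\rfloor$ and $y=O(M^{1/3})$. Then
\[
\left(\frac{M-A_y(t)}{M^{1/3}},\ \frac{M-H_y(t)}{M^{1/3}}\right)\Rightarrow(\chi_1,\chi_2),
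\]
where $\chi_1,\chi_2$ are independent with distribution function $F_{\GUE}$.
\end{prop}

\begin{proof}
The marginals converge by \eqref{laws}, \eqref{mformula} and Proposition \ref{stepprop}. Since also
$1-y=O(M^{1/3})$, it suffices by \eqref{factor} to check the assumptions of Lemma \ref{leftlem} for
$a=M+\lambda M^{1/3}$, with $\lambda\in\R$ fixed. Take
\[
\delta=M^{-1/2}+(M/t)^{1/4},\qquad u=\delta t,\qquad v=\lfloor\delta L\rfloor,\qquad
b=\delta M+\delta^{1/6}M^{1/3}.
\]
Then $\delta\to0$, $\delta M\to\infty$ and $\delta t/\sqrt{Mt}\to\infty$. As
$L-(t-u)=\delta t-2\sqrt{Mt}+O(1)$, (i) holds. By \eqref{mformula},
\[
m(v,u)=\delta M+o(1),\qquad m(L+y-v,t-u)=(1-\delta)M+o(M^{1/3}).
\]
By Proposition \ref{stepprop}, $(Q(v,u)-\delta M)/(\delta M)^{1/3}$ is tight, whereas
$(b-\delta M)/(\delta M)^{1/3}=\delta^{-1/6}\to\infty$. This gives (ii). Finally,
$a-b=(1-\delta)M+(\lambda+o(1))M^{1/3}$, so by Proposition \ref{stepprop} both probabilities in
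(iii) tend to $F_{\GUE}(-\lambda)$.
\end{proof}

\section{Proof of the limit laws}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{thm2}]
In our time scale, all processes are observed at time $t$. By Proposition \ref{minprop}, for any
choice of $y$,
\begin{equation}\label{max}
\frac{M-J_y}{M^{1/3}}
-\max\left\{\frac{M-A_y}{M^{1/3}},\ \frac{M-H_y}{M^{1/3}}+\frac{y}{M^{1/3}}\right\}\to0
\quad\text{in probability.}
\end{equation}
For $n=\lfloor M+\lambda M^{1/3}\rfloor$, the event $\{x_n\geq y\}$ is the event that
$(M-J_y)/M^{1/3}$ is at most $(M-n)/M^{1/3}=-\lambda+o(1)$.

Let $y=\lceil-\xi M^{1/3}\rceil$. By Proposition \ref{indprop}, the maximum in \eqref{max} converges
in law to $\max\{\chi_1,\chi_2-\xi\}$. This variable has a continuous distribution function, whose
value at $-\lambda$ is $F_{\GUE}(-\lambda)F_{\GUE}(\xi-\lambda)$. This proves \eqref{2a}.

Now let $y=\lceil-st^{1/2}M^{-1/6}\rceil$. By \eqref{mformula},
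\[
m(L+y,t)=M+sM^{1/3}+o(1),\qquad m(L+1-y,t)=M-sM^{1/3}+o(1).
\]
By Proposition \ref{stepprop}, $(M-A_y)/M^{1/3}\Rightarrow\chi_1-s$, and $(M-H_y)/M^{1/3}$ is tight.
Furthermore $y/M^{1/3}\sim-s\sqrt{t/M}$ diverges. So the maximum in \eqref{max} converges in law to
$\chi_1-s$ if $s>0$, and tends to $+\infty$ in probability if $s<0$. This proves \eqref{2b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Replace $t$ by $t/(p-q)$ in Theorem \ref{thm1}. Then $L$ becomes $\lfloor t-2\sqrt{Mt}\rfloor$, and
the probabilities in \eqref{1a}, \eqref{1b} become those in \eqref{2a}, \eqref{2b}. Let $f(M,t)$ be
one of them, and let $F$ be its claimed limit. Then
\[
\lim_{M\to\infty}\limsup_{t\to\infty}|f(M,t)-F|=0 .
\]
Indeed, otherwise there would be $M_k\to\infty$ and $t_k\geq kM_k$ with $|f(M_k,t_k)-F|$ bounded
away from zero, contradicting Theorem \ref{thm2}. The existence of $\lim_{t\to\infty}f(M,t)$ for
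fixed $M$ is Proposition \ref{innerprop} below.
\end{proof}

\section{The limit for fixed \texorpdfstring{$M$}{M}}\label{innersec}

Extend each word in $W_L$ by zeros on the left and by ones on the right. This does not change
$\inv$, and the sets $W_L$ increase to a countable set $W_\infty$. As
$\sum_{v\in W_\infty}r^{\inv(v)}\leq c_r$, the measures $\pi_L$ converge in total variation to the
probability measure $\pi_\infty$ on $W_\infty$ proportional to $r^{\inv}$, a blocking measure of
ASEP.

\begin{prop}\label{innerprop}
Fix $M>0$, $n,y\in\Z$ and $s\neq0$, and let $L=\lfloor t-2\sqrt{Mt}\rfloor$. Let
$\mathcal A,\mathcal H,\omega$ be independent, where $\mathcal A$ and $\mathcal H$ are distributed
as $Q_{2\sqrt M}$ and $\omega$ has law $\pi_\infty$. Then, in the time scale of Section
\ref{notation},
\begin{align}
&\lim_{t\to\infty}\Pb(x_n(t)\geq y)
=\Pb\bigl(\mathcal A-S_{y+\mathcal A-\mathcal H}(\omega)\geq n\bigr),\label{innera}\\
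&\lim_{t\to\infty}\Pb(x_n(t)\geq-s\sqrt t)
=\Pb\bigl(Q_{2\sqrt M+s}\geq n\bigr)\one_{\{s>0\}}.\label{innerb}
\end{align}
\end{prop}

\begin{proof}
For \eqref{innerb}, apply Proposition \ref{minprop} at the site $y'=\lceil-s\sqrt t\rceil$. By (c),
$A_{y'}\Rightarrow Q_{2\sqrt M+s}$ and $H_{y'}$ is tight. If $s<0$, then
$J_{y'}\leq H_{y'}-y'\to-\infty$ in probability. If $s>0$, then $j\to-\infty$ in probability. By
\eqref{rectangle} and \eqref{tail}, $S_j=0$ with probability tending to one, and in that case
$J_{y'}=A_{y'}$.

For \eqref{innera}, we first note that $(A_y(t),H_y(t))\Rightarrow(\mathcal A,\mathcal H)$. This
follows from (c), \eqref{factor} and Lemma \ref{leftlem} with $a$ fixed, $b=0$, $u=t^{3/4}$ and
$v=\lceil u+t^{2/5}\rceil$: assumption (i) is clear, (ii) follows from \eqref{front}, and by (c)
both terms in (iii) tend to $\Pb(Q_{2\sqrt M}\geq a)$.

Let $\eta'$ be the ASEP of Lemma \ref{marks}, with marks $w'$, run with the same clocks as $\eta$.
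By that lemma, $(A_y(t),H_y(t),w'(t))$ converges in law to $(\mathcal A,\mathcal H,\omega)$ on a
countable space. In view of \eqref{Jdef}, it remains to show that $\rho(t)\to0$, where
$\rho(\ell)=\Pb(\eta_\ell\neq\eta'_\ell)$. The function $\rho$ depends on $L$ and is nonincreasing
in $\ell$.

Fix integers $K\geq1$ and $k\geq0$, and put $\varepsilon=2c_rr^{K/2}$. Consider the event
\[
\inv(w(k))<K,\qquad \inv(w'(k))<K,\qquad A_{-K}(k)=H_{K+1}(k)=0 .
\]
The bound \eqref{tail} also holds for $w'$, because $\pi_L(v)\leq r^{\inv(v)}$. So this event has
probability at least $1-\varepsilon-o(1)$ as $L\to\infty$. On it, $d_i(k)=i$ for $|i|\leq K$. By
\eqref{rectangle} with $j=-K$ and $j=K+1$, both words also agree with $w^*$ for $|i|>K$. Hence
$\eta_k$ and $\eta'_k$ agree outside $[-K,K]$ and have equally many particles inside.

With a probability $\kappa>0$ depending only on $K$ and $p$, the following happens during $[k,k+1]$,
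independently of the past. No clock rings on the two bonds leaving $[-K,K]$, and the rings inside
form a prescribed finite sequence of right jumps which packs every configuration on $[-K,K]$ to the
right. If both events occur, then $\eta_{k+1}=\eta'_{k+1}$. Therefore
\[
\rho(k+1)\leq\rho(k)-\kappa\,(\rho(k)-\varepsilon)+o(1).
\]
By induction on $k$ and monotonicity, $\limsup_{t\to\infty}\rho(t)\leq(1-\kappa)^k+\varepsilon$ for
every $k$. Let $k\to\infty$ and then $K\to\infty$.
\end{proof}

\end{document}
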